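\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\K}{\Bbbk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mt}{\mathcal{M}_\theta}
\newcommand{\hilbg}{\operatorname{Hilb}^G}
\newcommand{\git}{/\!\!/}
\numberwithin{equation}{section}

\begin{document}

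\title[Components and singularities of McKay quiver moduli]
{Moduli of McKay quiver representations: all components and their singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G\subset\GL(n,\K)$ be a finite abelian group and let $\Mt$ be the moduli space of $\theta$-stable representations of its McKay quiver. Craw, Maclagan and Thomas described the torus orbits on the coherent component of $\Mt$, and gave charts on this component for the $G$-Hilbert scheme. We extend both descriptions to the whole of $\Mt$, whose charts are spectra of monoid algebras. Our main result is the converse: up to a smooth factor, every finitely generated commutative monoid algebra occurs for a cyclic subgroup of $\GL(4,\K)$, and for one of $\SL(5,\K)$. Both dimensions are optimal. For $\GL(3,\K)$ and $\SL(4,\K)$, the topology of the three-torus bounds the number of local equations.
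\end{abstract}

\maketitle

\section{Introduction}

For a finite subgroup $G\subset\SL(3,\mathbb C)$ and a generic parameter $\theta$, the moduli space $\Mt$ of $\theta$-stable representations of the McKay quiver, or $G$-constellations, is a crepant resolution of $\mathbb C^3/G$; see Bridgeland--King--Reid~\cite{BKR} and Craw--Ishii~\cite{CI}. For a finite abelian subgroup $G\subset\GL(n,\K)$, Craw--Maclagan--Thomas~\cite{CMT1} constructed a toric component $Y_\theta\subseteq\Mt$ birational to $\A^n/G$, the \emph{coherent component}. In \cite[Theorem~1.1]{CMT2} they computed the $G$-constellations on its torus orbits by a linear program. When $Y_\theta$ is the scheme $\hilbg$ of Nakamura~\cite{Nakamura}, they covered it by spectra of explicit semigroup algebras \cite[Theorem~1.3]{CMT2}. They deduced that $\Mt$ can be reducible for $n=3$ and that $Y_\theta$ can be nonnormal for $n=6$. Jung~\cite{Jung} later gave charts for every generic $\theta$ when $G\subset\GL(3,\mathbb C)$ is cyclic. For canonical threefold quotients, $\hilbg$ has at worst conifold singularities, by work of K\c{e}dzierski~\cite{Ked} and Kaijima~\cite{Kaijima}.

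In this paper we extend the two theorems of \cite{CMT2} from the coherent component to all of $\Mt$. We then determine exactly which singularities these moduli spaces have, and the least dimension $n$ in which all of them appear.

To state the results, let $M\subseteq\Z^n$ be the lattice of exponents of $G$-invariant Laurent monomials. The McKay quiver is the $1$-skeleton of the real torus $\T=\R^n/M$, subdivided into unit cubes. A $G$-constellation $b$ assigns a scalar $b_a$ to each edge $a$, running from $t(a)$ to $h(a)$, so that every square commutes. Its \emph{support} $K\subseteq\T$ consists of the cells on whose edges $b$ does not vanish. The torus $Z^1(K;\Z)\otimes\K^*$ of cocycles rescales $b$, and we write $Y_b\subseteq\Mt$ for the closure of the resulting family. For $\omega\in Z^1(K;\Z)$ set
\[
P_\omega:=\{v\in\Q^{G^*} : \omega_a+v_{t(a)}-v_{h(a)}\geq0\text{ for all edges $a$ of $K$}\},
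\]
where $G^*=\Z^n/M$. The following is proved in Section~\ref{sec:components}.

\begin{theorem}\label{thm:orbits}
Let $b$ be a $\theta$-semistable $G$-constellation with support $K$.
\begin{enumerate}
\item $Y_b$ is a not necessarily normal toric variety, of dimension $\dim H^1(K;\Q)$ if $b$ is stable. Every irreducible component of $\Mt$ has this form.
\item If $P_\omega\neq\emptyset$, then $\theta\cdot v$ attains a minimum on $P_\omega$. For any minimizer $v$, the $G$-constellation
\[
b'_a=\begin{cases} b_a&\text{if $a$ lies in $K$ and }\omega_a+v_{t(a)}-v_{h(a)}=0,\\ 0&\text{otherwise}\end{cases}
\]
is $\theta$-semistable and represents $\lim_{s\to0}[s^\omega b]\in Y_b$. Every torus orbit of $Y_b$ contains such a point.
\item If $\theta$ is generic, the scheme $\Mt$ is covered by charts $\Spec\K[Q_{\mathcal T}]$, where $Q_{\mathcal T}$ is a finitely generated commutative monoid attached to a spanning tree $\mathcal T$ of the McKay quiver.
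\end{enumerate}
\end{theorem}

The case $K=\T$ recovers the descriptions in \cite{CMT2}; see Remark~\ref{rem:CMT}. The proof is short and combines the method of \cite{CMT2} with known ideas: the cellular decomposition of Eisenbud--Sturmfels~\cite{ES}, the classification of thin modules by first cohomology (see Iovanov--Koffi~\cite{IK}), and the slices used by Jung. Our main result is the converse to part (3). The monoids in it need not be cancellative or torsion-free.

\begin{theorem}\label{thm:main}
Let $Q$ be a finitely generated commutative monoid. There exist a cyclic group $G\subset\GL(4,\K)$ without quasi-reflections, a generic parameter $\theta$ and a nonempty open subset $U$ of an affine space such that
\[
\Spec\K[Q]\times U
\]
is isomorphic to an open subscheme of $\Mt$. The same holds with $\SL(5,\K)$ in place of $\GL(4,\K)$.
\end{theorem}

In particular, every affine toric variety, normal or not and of any dimension, appears for $n=4$. One dimension lower there is an obstruction. Write a local ring as $R/I$, with $(R,\mathfrak m)$ regular and $I\subseteq\mathfrak m^2$. Its \emph{embedding codimension} is $c=\operatorname{ht}I$, and its \emph{number of equations} is $\mu=\dim_\K I/\mathfrak mI$.

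\begin{theorem}\label{thm:bound}
Let $\theta$ be generic, and let $[b]\in\Mt$ be a point whose local ring is a domain. Suppose that $G\subset\GL(3,\K)$, or that $G\subset\SL(4,\K)$ and $[b]\notin Y_\theta$. Then $\mu\leq3c+6$.
\end{theorem}

Following Vakil~\cite{Vakil}, we say that two points have the same \emph{singularity type} if their complete local rings become isomorphic after adjoining power series variables. Call a type \emph{binomial} if it occurs on some $\Spec\K[Q]$.

\begin{corollary}\label{cor:threshold}
Fix $n$, and let $G$ range over the finite abelian subgroups of $\GL(n,\K)$ and $\theta$ over the generic parameters. Every singularity type on $\Mt$ is binomial, and all binomial types occur if and only if $n\geq4$. For subgroups of $\SL(n,\K)$, all binomial types occur if and only if $n\geq5$.
\end{corollary}

In dimension three we can still prescribe the exponents of the equations, though not their coefficients.

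\begin{theorem}\label{thm:three}
Let $X\subseteq\A^k\times(\K^*)^l$ be the subscheme defined by equations $y^{m_j}=\varepsilon_jy^{m'_j}$ for $1\leq j\leq l$, where $m_j,m_j'\in\N^k$ and the $\varepsilon_j$ are the coordinates on $(\K^*)^l$. Then $X\times U$ is isomorphic to an open subscheme of $\Mt$, for some cyclic $G\subset\GL(3,\K)$, generic $\theta$ and nonempty open subset $U$ of an affine space.
\end{theorem}

Thus nonnormal components and generically nonreduced components both appear for $n=3$; see Example~\ref{ex:three}.

Theorem~\ref{thm:main} is a form of Murphy's law~\cite{Vakil}. Related results are due to Erman~\cite{Erman} for graded Hilbert schemes, to Jelisiejew~\cite{Jel} for Hilbert schemes of points, and to Schmiermann~\cite{Sch} for the torus-fixed locus of the Quot scheme of $\A^4$. The last is closest to our method: Schmiermann also projects subsets of $\Z^n$ along $(1,\dots,1)$, and uses the room available in $\R^3$. His argument applies Mn\"ev's theorem to subspaces of a three-dimensional vector space. The weight spaces of a $G$-constellation are lines, so we encode equations in maps between rank one local systems instead.

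Section~\ref{sec:components} recalls the construction of $\Mt$ and proves Theorem~\ref{thm:orbits}. Section~\ref{sec:sheets} turns local systems on subsets of $\R^{n-1}$ into stable $G$-constellations. Theorems~\ref{thm:main} and~\ref{thm:three} are proved in Section~\ref{sec:universal}, and Theorem~\ref{thm:bound} and Corollary~\ref{cor:threshold} in Section~\ref{sec:bound}.

\medskip
\noindent\textbf{Conventions.} The field $\K$ is algebraically closed, and $G$ is a diagonal group whose order is invertible in $\K$. Points of schemes are closed points. We order $\Z^n$ coordinatewise, write $e_1,\dots,e_n$ for its standard basis, and set $\one=\sum e_i$. A subset of a poset is \emph{convex} if it contains every element lying between two of its elements.

\section{Torus orbits and charts on every component}\label{sec:components}

\subsection{Moduli of McKay quiver representations}
We follow \cite[Section~2]{CMT2}, but orient each edge in the direction of multiplication by a variable of $S=\K[x_1,\dots,x_n]$. The character group of $G$ is $G^*=\Z^n/M$, and the edges of $\T$ run from $u$ to $u+e_i$. The scheme $Z$ of representations has a coordinate $z_a$ for each edge and an equation for each square, equating the products along its two directed paths. A point $b\in Z$ is an $S$-module with a basis indexed by $G^*$. We also regard it as an $M$-periodic $\Z^n$-graded module. For $u\leq u'$, write $b_{u,u'}$ for the product along any directed path from $u$ to $u'$.

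The torus $T=(\K^*)^{G^*}/\K^*$ rescales the basis, and $\deg z_a=\mathbf e_{t(a)}-\mathbf e_{h(a)}$ lies in $\Theta=\{\theta\in\Q^{G^*}:\sum\theta_\rho=0\}$. A point $b$ is $\theta$-semistable when $\theta$ is a nonnegative combination of the degrees of its nonzero coordinates, and $\Mt=Z\git_\theta T$. The parameter $\theta$ is \emph{generic} if all semistable points are stable. By King's criterion~\cite{King}, a stable point has connected support, and $\theta$ is generic whenever no nonempty proper subset of its coordinates sums to zero.

\subsection{Distinguished $G$-constellations}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}(1) and (2)]
A square outside $K$ has a vanishing edge on each of its two paths. Hence the points of $Z$ with support $K$ form the group $Z^1(K;\K^*)$, a finite union of cosets of the torus $H=Z^1(K;\Z)\otimes\K^*$. It follows that $Z$ is a finite union of affine toric varieties $V_b=\overline{Hb}$. The torus $T$ acts through the coboundaries in $H$, so $\Mt$ is a finite union of the closed toric subvarieties $Y_b=V_b\git_\theta T$. If $b$ is stable, then $\dim Y_b=\dim H-\dim T=\dim H^1(K;\Q)$. This proves (1).

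As $b$ is semistable, $\theta$ is a nonnegative combination of the linear parts of the inequalities defining $P_\omega$. So $\theta\cdot v$ is bounded below and attains its minimum. By linear programming duality, $v$ is a minimizer if and only if $\theta$ is such a combination of the inequalities that are tight at $v$, that is, if and only if $b'$ is semistable. After scaling $(\omega,v)$ we may take $v$ integral. The curve with coordinates $s^{\omega_a+v_{t(a)}-v_{h(a)}}b_a$ tends to $b'$ in $V_b$, and has the same image in $\Mt$ as $s^\omega b$.

Finally, each orbit of $Y_b$ is the image of a semistable $H$-orbit in $V_b$. The latter contains $\lim_{s\to0}s^\omega b$ for some cocycle $\omega\geq0$, and $v=0$ is then a minimizer.
\end{proof}

\subsection{Local charts}

\begin{definition}
For a spanning tree $\mathcal T$ of the McKay quiver, let $Q_{\mathcal T}$ be the commutative monoid generated by the $z_a$, subject to the equations of the squares and to $z_a=1$ for $a\in\mathcal T$. We call $\Spec\K[Q_{\mathcal T}]$ a \emph{chart} for $G$.
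\end{definition}

The next statement contains Theorem~\ref{thm:orbits}(3).

\begin{proposition}\label{prop:charts}
For generic $\theta$, the charts of those trees $\mathcal T$ for which $\theta$ lies in the cone spanned by $\{\deg z_a:a\in\mathcal T\}$ form an open cover of $\Mt$. Every spanning tree occurs for some generic $\theta$.
\end{proposition}

\begin{proof}
The degrees of the edges of $\mathcal T$ form a basis of the character lattice of $T$. So the locus in $Z$ where these edges are invertible is $\Spec\K[Q_{\mathcal T}]\times T$. It is stable when $\theta$ lies in the given cone. If $b$ is stable, Carath\'eodory's theorem writes $\theta$ as a nonnegative combination of the degrees of a forest in its support. This forest extends to a spanning tree of the support. For the last claim, the cone has full dimension and so contains generic parameters.
\end{proof}

\begin{remark}\label{rem:CMT}
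If all $b_a=1$, then $K=\T$ and $Y_b=Y_\theta$. For the cocycle with value $w_i$ on each edge in direction $i$, the polyhedron $P_\omega$ is the slice $P^\vee_{\mathbf w}$ of \cite[Theorem~1.1]{CMT2}. The group of fractions of $Q_{\mathcal T}$ is $H_1(\T;\Z)=M$, and the image of $Q_{\mathcal T}$ in $M$ is the semigroup of the corresponding chart of $Y_\theta$. When $\mathcal T$ connects the standard monomials of a monomial ideal $J$ on $\hilbg$, this image is the semigroup $A_J$ of \cite[Theorem~1.3]{CMT2}.
\end{remark}

\section{From local systems to $G$-constellations}\label{sec:sheets}

We first show that any finite ordered family of cubical complexes in $\R^{n-1}$ is modelled by a convex subset of $\Z^n$. We then complete representations of that subset to stable $G$-constellations.

\subsection{Marked posets and folds}
A \emph{thin representation} of a finite poset $P$ over a $\K$-algebra is a family of scalars $b_{p,q}$, for $p\leq q$, with $b_{p,p}=1$ and $b_{p,q}b_{q,s}=b_{p,s}$. Isomorphisms are rescalings by a unit at each element. For a convex subset of $\Z^n$, this amounts to a scalar on each edge such that all squares commute.

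\begin{definition}
A \emph{marking} of $P$ is a set $E$ of pairs $p<q$ making $(P,E)$ a connected graph, together with a nonempty finite set of closed walks in this graph. A thin representation is \emph{marked} if $b_{p,q}$ is invertible for $(p,q)\in E$, and $\lambda-1$ is invertible for the monodromy $\lambda$ of each chosen walk.
\end{definition}

Normalizing along a spanning tree in $E$ shows that isomorphism classes of marked representations are represented by an affine scheme $X(P)$.

A \emph{fold} is an order-preserving retraction $\pi$ of $P$ onto a subposet $P'$ such that either $\pi(p)\geq p$ for all $p$, or $\pi(p)\leq p$ for all $p$. A marking of $P'$ induces one of $P$, by adjoining the pairs formed by $p$ and $\pi(p)$ for $p\notin P'$.

\begin{lemma}\label{lem:fold}
Pullback along a fold is an isomorphism $X(P')\cong X(P)$.
\end{lemma}

\begin{proof}
Suppose $\pi(p)\geq p$; the other case is dual. There is a unique rescaling at the elements outside $P'$ that makes every $b_{p,\pi(p)}$ equal to $1$. Then $b_{p,q}=b_{p,\pi(q)}=b_{\pi(p),\pi(q)}$.
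\end{proof}

\subsection{Families of sheets}
Let $D=(D_1,\dots,D_m)$ be a sequence of finite subcomplexes, called \emph{sheets}, of the unit cubical subdivision of $\R^{n-1}$. Let $P(D)$ be the set of pairs $(\sigma,i)$ with $\sigma$ a cell of $D_i$. We set $(\sigma,i)\leq(\tau,j)$ if $\tau$ is a face of $\sigma$ and $i\leq j$.

Such a relation factors through $(\tau,i)$. Therefore a thin representation of $P(D)$ that is invertible within each sheet is the same as a rank one local system $L_i$ on each $D_i$, together with maps of local systems $\varphi_{ij}\colon L_i\to L_j$ on $D_i\cap D_j$ for $i<j$, such that
\begin{equation}\label{eq:cocycle}
\varphi_{jk}\varphi_{ij}=\varphi_{ik}\quad\text{on }D_i\cap D_j\cap D_k .
\end{equation}

\begin{proposition}\label{prop:sheets}
The poset $P(D)$ is obtained from a finite convex subset of $\Z^n$ by a sequence of folds.
\end{proposition}

\begin{proof}
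Let $\mathcal C$ be the class of posets so obtained. It is closed under passing to convex subsets, because the preimage of a convex subset under a fold is convex and folds onto it. Also, the product of a fold with an identity map is a fold.

Let $I$ be the poset of cells of an interval $[-\ell,\ell]$ under reverse inclusion, and let $[m]$ be a chain with $m$ elements. We claim that two folds lead from a convex subset of $\Z^2$ to $I\times[m]$. Embed $I$ as a convex subset of $\Z^2$, sending the vertex $j$ to $(j,-j)$ and the edge $[j,j+1]$ to $(j,-j-1)$. The union of the blocks $m\sigma+\{0,\dots,m-1\}^2$ over $\sigma\in I$ is again convex. In each vertex block, replace both coordinates by their maximum. Then, in each edge block, replace both by their minimum. These maps are folds, since the only relations between distinct blocks go from an edge block to a vertex block. The remaining points $m\sigma+(i,i)$ form a copy of $I\times[m]$.

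Start with a box in $\Z^n$ with suitable side lengths, and apply the claim $n-1$ times, each time to two chain factors. This gives $I^{n-1}\times[m]\in\mathcal C$ for all $\ell$ and $m$. For large $\ell$, the set
\[
\{(\sigma,i)\in I^{n-1}\times[m]:\sigma\text{ is a cell of $D_j$ for some }j\leq i\}
\]
is closed upwards, hence convex. Replacing $i$ by the largest such $j$ folds it onto $P(D)$.
\end{proof}

\subsection{Completing to a stable $G$-constellation}

\begin{proposition}\label{prop:complete}
Let $n\geq3$ and let $W_0\subset\Z^n$ be a finite convex set with a marking. Then $X(W_0)\times\A^{n-2}$ is an open subscheme of a chart for a cyclic group $G\subset\GL(n,\K)$.
\end{proposition}

\begin{proof}
Among the points of $W_0$ with largest first coordinate, choose a minimal one $q=(q_1,q')$. Put $p=q+e_1$ and $W=W_0\cup\{p\}$. By convexity and minimality, every point of $W_0$ below $p$ has the form $(u_1,q')$. So $W$ is convex and $p\mapsto q$ defines a fold, giving $X(W)=X(W_0)$.

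Translate $W$ so that all its coordinates are at least $2$ and $N_1=p_1+1$ is a large prime. Choose $k$ larger than all coordinates of points of $W$, and put $\delta=(k,\dots,k)\in\Z^{n-1}$ and $d=\delta-q'$. We index the coordinates of $\Z^{n-1}$ by $2,\dots,n$. Choose further distinct primes $N_2,\dots,N_n$, large compared with $k$, with no $N_i$ equal to $\operatorname{char}\K$. Define
\begin{equation}\label{eq:lattice}
M=\langle\,(N_1,-d),\ N_2e_2,\ \dots,\ N_ne_n\,\rangle,\qquad G=\Hom(\Z^n/M,\K^*).
\end{equation}
The order of $G$ is squarefree, so $G$ is cyclic. The box $\Omega=\prod_i\{0,\dots,N_i-1\}$ is a fundamental domain for $M$.

Partition it as $\Omega=\Omega_-\sqcup W\sqcup\Omega_+$, where $\Omega_-$ consists of the points outside $W$ that lie below a point of $W$ or satisfy $u\leq(0,\delta)$. Within $\Omega$, the set $\Omega_-$ is closed downwards and $\Omega_+$ is closed upwards. The latter contains the faces $u_i=N_i-1$ for $i\geq2$. For such $i$, let $s_i$ be the scalar on the edge from $(N_i-1)e_i$ to $N_ie_i\equiv0$. Let $w$ be the scalar on the edge from $p$ to $p+e_1\equiv(0,\delta)$.

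Consider the open subscheme of $Z$ on which the restriction to $W$ is marked, and on which $w$, $s_2$ and all edges inside $\Omega_-$ or $\Omega_+$ are invertible. The invertible edges contain a spanning tree, so the quotient by $T$ is open in a chart. Since $\Omega_-$ has a least element and $\Omega_+$ a greatest, there is a unique rescaling outside $W$ making $w$, $s_2$ and the edges inside $\Omega_\pm$ equal to $1$. We determine the other edges, working over an arbitrary $\K$-algebra.

\emph{Step 1: edges within $\Omega$ between different parts vanish.} For $u\leq u'$ in $W$ we have $b_{0,u'}=b_{0,u}b_{u,u'}$. Going around a marked walk gives $(\lambda-1)b_{0,u}=0$ at its base point. As $E$ is connected, $b_{0,u}=0$ for all $u\in W$. Dually, the product from any $u\in W$ to the top corner of $\Omega$ is zero. So is the product from $0$ to the top corner, which factors through $W$. Each edge in question equals one of these products.

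\emph{Step 2: edges leaving $\Omega$ in a direction $i\geq2$.} By commutativity, the edge that re-enters $\Omega$ at $u$ has scalar $s_ib_{0,u}$. This is $s_i$ if $u\in\Omega_-$ and zero otherwise.

\emph{Step 3: edges leaving $\Omega$ in direction $1$, other than $w$, vanish.} Let $c(z)$ be the scalar on the edge from $(N_1-1,z)$ to $(N_1,z)\equiv(0,z+d)$. For $z\leq z'$ we have
\[
f(z,z')\,c(z')=c(z)\,g(z,z'),
\]
where $f(z,z')=b_{(N_1-1,z),(N_1-1,z')}$ and $g(z,z')=b_{(0,z+d),(0,z'+d)}$ are known from Steps 1 and 2. A point $(N_1-1,z)\in\Omega$ lies in $\Omega_-$ if $z<q'$, and in $\Omega_+$ if $z\not\leq q'$.

Since $f(0,q')=0$ and $g(0,q')=1$, we get $c(0)=0$. Hence $c(z)=0$ for $0\leq z<q'$, as $f(0,z)=1$. For $z_0=(q_2+1)e_2$ we have $f(z_0,N_2e_2)=g(z_0,N_2e_2)=s_2=1$, so $c(z_0)=c(N_2e_2)=c(0)=0$. If $0\leq z\leq q'+\one$ and $z\not\leq q'$, then $f(z,q'+\one)=g(z,q'+\one)=1$. So $c$ is constant on this set, which contains $z_0$, and therefore vanishes there. Each remaining point of the face lies above a point of this set, with $f=1$. This completes Step 3.

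Conversely, take a marked representation of $W$ and arbitrary $s_3,\dots,s_n$, and define the other edges as above. The squares inside $\Omega$ commute because the three parts are convex. Those leaving $\Omega$ in a single direction $i\geq2$ commute by the formula in Step 2. In a square leaving $\Omega$ in two directions $i,j\geq2$, the first edge of each path ends in $\Omega_+$ and is zero. In a square leaving $\Omega$ in direction $1$, both paths are zero, because the edges into $p$ and out of $(0,\delta)$ in directions $i\geq2$ vanish. So the open subscheme of the chart is $X(W)\times\A^{n-2}$.
\end{proof}

The next lemma is a combinatorial form of the iterated construction of Ishii--Ito--Nolla de Celis~\cite{IIN}.

\begin{lemma}\label{lem:small}
Every chart for the group \eqref{eq:lattice} is isomorphic to a chart for a cyclic subgroup of $\GL(n,\K)$ without quasi-reflections.
\end{lemma}

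\begin{proof}
Choose $e\in\{2,3\}$ with $2e-1\neq\operatorname{char}\K$. The set
\[
\Gamma=(\{0,\dots,e-1\}\times\{0,1\})\setminus\{(e-1,1)\}
\]
tiles $\Z^2$ under the lattice with basis $l_1=(e,-1)$ and $l_2=(-1,2)$. Tile each plane parallel to $\Z^2\times0$ in this way, and set all edges inside tiles equal to $1$. Within a plane, the other edges lead from a tile to its translates by $l_1$, $l_2$ and $l_1+l_2$. The squares say that edges between the same two tiles are equal, and that the scalar for $l_1+l_2$ is the composite of steps $l_1$ and $l_2$ in either order. They also say that edges in the other directions are constant on tiles, and commute with these steps and with each other.

Thus the tiles carry an arbitrary representation of $\Z^n$. Every chart for $M$ is therefore a chart for its image $M'$ under
\[
u\longmapsto(eu_1-u_2,\ 2u_2-u_1,\ u_3,\dots,u_n).
\]
The index $(2e-1)N_1\cdots N_n$ of $M'$ is squarefree. By our choice of primes, the pairs $(eN_1+d_2,N_2)$, $(N_1+2d_2,2N_2)$ and $(d_i,N_i)$ are coprime. So $M'$ surjects onto each coordinate, which means that its group has no quasi-reflections.
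\end{proof}

\section{Realizing binomial equations}\label{sec:universal}

\subsection{Subgroups of $\GL(3,\K)$ and $\GL(4,\K)$}
An \emph{elementary system} consists of variables $y_1,\dots,y_k$, where $k\geq2$ and $y_1$ is invertible, and equations
\begin{equation}\label{eq:elem}
y_{\alpha(j)}\,y_{\beta(j)}=y_{\gamma(j)}\qquad(1\leq j\leq l).
\end{equation}
The three indices need not be distinct. We require the \emph{incidence graph}, which joins each equation to its variables by three edges, to be connected. The \emph{twisted} system has equations $y_{\alpha(j)}y_{\beta(j)}=\varepsilon_jy_{\gamma(j)}$, with new invertible variables $\varepsilon_j$.

\begin{proposition}\label{prop:wiring}
Given an elementary system, there is a family $D$ of five sheets in $\R^3$ and a marking such that $X(P(D))$ is the product of the scheme \eqref{eq:elem} with copies of $\K^*$ and $\K^*\setminus\{1\}$. The same holds in $\R^2$ for the twisted system.
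\end{proposition}

\begin{proof}
\emph{The planar sheets.} Use coordinates $(r,t)$. The variable $y_\nu$ has a \emph{column} $\{4\nu\}\times[0,9l+4]$. Equation $j$ has an $\alpha$-row, a $\beta$-row and a $\gamma$-row. Their heights are $9j+3$, $9j-3$ and $9j$, and their targets are $\alpha(j)$, $\beta(j)$ and $\gamma(j)$. To a row with height $t$ and target $\nu$ we attach
\begin{itemize}
\item its \emph{crossings}, the squares $[4\nu',4\nu'+1]\times[t,t+1]$ for $1\leq\nu'<\nu$;
\item its \emph{lower strand} $[1,4\nu]\times\{t\}$;
\item its \emph{upper strand}, the union of $[1,4\nu-1]\times\{t\}$ with the boundaries of its crossings;
\item its \emph{stub} $[4\nu-1,4\nu]\times\{t\}$.
\end{itemize}
Using the rows of equation $j$, and the column of $y_\nu$, define
\begin{align*}
A_j&=(\text{lower $\alpha$-strand})\cup(\text{lower $\gamma$-strand})\cup(\{1\}\times[9j,9j+3]),\\
B_j&=(\text{upper $\alpha$-strand})\cup(\text{lower $\beta$-strand})\cup(\{1\}\times[9j-3,9j+3]),\\
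C_j&=(\text{upper $\beta$-strand})\cup(\text{upper $\gamma$-strand})\cup(\{1\}\times[9j-3,9j]),\\
A'_\nu&=(\text{column})\cup(\text{crossings whose left edge lies on it}),\\
B'_\nu&=(\text{column})\cup(\text{stubs ending on it}).
\end{align*}
The five sheets, in order, are the disjoint unions of the $A_j$, the $B_j$, the $C_j$, the $A'_\nu$ and the $B'_\nu$. The components of their pairwise intersections are as follows.
\begin{enumerate}
\item[(i)] For each row, the overlap of its strands, continued along $r=1$ to $(1,9j)$.
\item[(ii)] For each variable, the column $A'_\nu\cap B'_\nu$.
\item[(iii)] For each row with target $\nu$, the right end of the stub (lower strand and $A'_\nu$), its left end (upper strand and $B'_\nu$), and the stub itself (lower strand and $B'_\nu$).
\item[(iv)] For each crossing on column $\nu'$, its boundary (upper strand and $A'_{\nu'}$), its left edge (upper strand and $B'_{\nu'}$), its bottom edge (lower strand and $A'_{\nu'}$), and its bottom left corner (lower strand and $B'_{\nu'}$).
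\end{enumerate}
Away from the crossings, three sheets meet only at the points $(1,9j)$ and at the ends of the stubs.

\emph{The sheets in $\R^2$.} Add to $A'_\nu$ the left and bottom edges of the square $[4\nu,4\nu+1]\times[-1,0]$, and add its other two edges to $B'_\nu$. This creates one more component of $A'_\nu\cap B'_\nu$, the point $(4\nu+1,-1)$. We call this point \emph{western} and the components listed above \emph{eastern}.

\emph{The sheets in $\R^3$.} Here we make no such addition. For a subcomplex $Y$ of the half-plane $r\geq0$, define cubical complexes
\[
Y^\pm=\{(\xi,\eta,t):\pm\eta\geq0,\ (\max(|\xi|,|\eta|),t)\in Y\}.
\]
In the region $r\geq1$ we have $Y^\pm\cong Y\times[0,1]$. Moreover $Y_1^+\cap Y_2^-$ consists there of two copies of $Y_1\cap Y_2$ in the plane $\eta=0$, an \emph{eastern} one with $\xi>0$ and a \emph{western} one with $\xi<0$.

Replace $A_j$, $C_j$, $A'_\nu$, $B'_\nu$ by $A_j^-$, $C_j^+$, $(A'_\nu)^-$, $(B'_\nu)^+$. Let $Y_1$ and $Y_2$ be the upper $\alpha$-strand and lower $\beta$-strand of equation $j$, each extended horizontally to $r=0$. Replace $B_j$ by
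\[
Y_1^+\ \cup\ \bigl([-1,1]\times\{0\}\times[9j-3,9j+3]\bigr)\ \cup\ Y_2^-.
\]
Every lower strand now lies in $\eta\leq0$ and every upper strand in $\eta\geq0$. Consequently the two ends of a stub in (iii), and the two edges in (iv), each give one component of the form $Y^\pm$. Every other component in the list gives an eastern and a western copy, as does every component of a triple intersection.

\emph{The marking.} In both dimensions, $A_j$, $A'_\nu$ and $B'_\nu$ are contractible. Each of $B_j$ and $C_j$ is, up to homotopy, a contractible core with one circle attached for each crossing on its upper strands. The core is obtained by omitting the left, top and right edges of these crossings from the construction, and it contains the overlaps (i) and (iii). A local system on $B_j$ or $C_j$ thus has one free monodromy $\lambda$ for each such crossing.

We mark the boundary of each crossing, as an eastern loop in its upper strand, so that $\lambda-1$ is invertible. There is at least one crossing because $k\geq2$. The set $E$ consists of the relations within the sheets, and those making $\varphi$ invertible on the following components: the two ends of each stub in (iii), the western component of each $A'_\nu\cap B'_\nu$, and the eastern component of $A'_1\cap B'_1$. It is connected because the incidence graph is.

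\emph{The equations.} On the boundary of a crossing, the upper strand has monodromy $\lambda$ while $A'_{\nu'}$ has trivial monodromy. So the map between them is zero. Every other component in (iv) contains a copy of the corner, where all four sheets meet. By \eqref{eq:cocycle}, its map factors there through this zero map. Hence all maps in (iv) vanish, and the crossings impose no further conditions.

Trivialize the local systems on the contractible pieces and the cores. Let $\chi_\nu$ be the scalar on the western component of $A'_\nu\cap B'_\nu$, and write the eastern one as $\chi_\nu y_\nu$. For a row with target $\nu$, let $g$ and $g'$ be the units on the right and left ends of its stub, and put $\kappa=\chi_\nu g/g'$. The conditions \eqref{eq:cocycle} at the ends of the stub determine the scalars on the stub. They also say that the scalar on the eastern component (i) is $\kappa y_\nu$ and, in $\R^3$, that the scalar on the western one is $\kappa$.

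The only conditions left come from the points $(1,9j)$. Labelling the units $\kappa$ of equation $j$ by their rows, these are
\begin{align}
\kappa_\alpha\kappa_\beta\,y_{\alpha(j)}y_{\beta(j)}&=\kappa_\gamma\,y_{\gamma(j)}&&\text{in the east},\notag\\
\kappa_\alpha\kappa_\beta&=\kappa_\gamma&&\text{in the west, for $\R^3$ only}.\label{eq:west}
\end{align}
Rescale $B'_\nu$, $B_j$ and $C_j$ so that $\chi_\nu=\kappa_\alpha=\kappa_\beta=1$. One rescaling remains for each variable and each equation. These serve to make $g=1$ along a spanning tree of the incidence graph, and the other $g$ are free units. In $\R^2$ we obtain the twisted system with $\varepsilon_j=\kappa_\gamma$. In $\R^3$, equation \eqref{eq:west} forces $\kappa_\gamma=1$ and we obtain \eqref{eq:elem}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}, and of Theorem~\ref{thm:main} for $\GL(4,\K)$]
The algebra $\K[Q]$ is defined by finitely many equations $y^m=y^{m'}$. Given such equations, number their variables from $2$, and adjoin an invertible variable $y_1$ with $y_1y_1=y_1$. Represent each original variable, and each monomial that occurs, by starting from $y_1$ and multiplying by one original variable at a time, with a new variable for each product. Replace each original equation by $y_1y_\beta=y_\gamma$, where $y_\beta$ and $y_\gamma$ represent its two sides. This is an elementary system defining the same scheme.

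In its twisted form, $y_1$ and the new variables can be eliminated. The resulting Laurent monomials in their coefficients can be absorbed into the coefficients of the equations $y_1y_\beta=\varepsilon y_\gamma$. So the twisted system defines the product of a torus with the scheme $X$ of Theorem~\ref{thm:three}.

Now apply Proposition~\ref{prop:wiring}. By Proposition~\ref{prop:sheets} and Lemma~\ref{lem:fold}, $X(P(D))\cong X(W_0)$ for a marked convex set $W_0$ in $\Z^3$ or $\Z^4$. Proposition~\ref{prop:complete}, Lemma~\ref{lem:small} and Proposition~\ref{prop:charts} finish the proof.
\end{proof}

\begin{example}\label{ex:three}
The equation $y_1^2=\varepsilon y_2^3$ defines the product of a cuspidal curve with $\K^*$. Over $\varepsilon\neq1$, the equation $y^m=\varepsilon y^m$ says that $y^m=0$. So for $n=3$ the cusp occurs up to a smooth factor, and so does every scheme defined by a monomial ideal, such as $\Spec\K[y]/(y^2)$.
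\end{example}

\subsection{Subgroups of $\SL(5,\K)$}
Take $n=4$. We keep the sheets $D$ of Proposition~\ref{prop:wiring}, the notation of the proof of Proposition~\ref{prop:complete}, and the group \eqref{eq:lattice}. For a convex set $Y\subset\Z^4$, let $\K_Y$ be the $\Z^4$-graded $S$-module supported on $Y$ whose edges all equal $1$. All $\Ext$ groups of graded modules are taken in degree zero.

\begin{lemma}\label{lem:ext}
Let $F$ be the graded module given by a point of $X(W)$. Every homomorphism of degree $-\one$ from $F$ to $F$, from $F$ to $\K_{\Omega_-}$, or from $\K_{\Omega_+}$ to $F$ is zero.
\end{lemma}

\begin{proof}
We first show that $\Ext^i(F_1,F_2)=0$ for $i\geq3$ and $F_1,F_2\in\{F,\K_W\}$. These groups are computed by the standard complex with terms $\prod\Hom_\K((F_1)_{u_0},(F_2)_{u_i})$, indexed by chains $u_0<\dots<u_i$. By convexity they may be computed in representations of $W$. Pullback along a fold and restriction to its image are adjoint exact functors, and pulling back and then restricting is the identity. So folds preserve $\Ext$, and we may compute on $P(D)$. There $F_1$ and $F_2$ are given by local systems $L_i$ and $L'_i$.

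For $J=\{i_0<\dots<i_s\}$ put $D_J=\bigcap_{i\in J}D_i$. Let $F_J$ have value $L_{i_0}(\sigma)$ at $(\sigma,i)$ if $\sigma\subseteq D_J$ and $i\geq i_s$, and value zero otherwise. The sums $\bigoplus_{|J|=s+1}F_J$ resolve $F_1$: over each cell, this is the bar resolution for the chain of sheets containing it. The representation $F_J$ is the image of $L_{i_0}$ under the exact left adjoint of restriction to $D_J\times\{i_s\}$. We obtain a spectral sequence
\[
E_1^{s,t}=\bigoplus_{|J|=s+1}H^t\bigl(D_J;\mathcal Hom(L_{i_0},L'_{i_s})\bigr)\ \Longrightarrow\ \Ext^{s+t}(F_1,F_2).
\]
The sheets and their double intersections are homotopy equivalent to graphs. The triple intersections have contractible components, the fourfold ones are the copies of the corners of the crossings, and five sheets never meet. So $E_1^{3,0}$ is the only nonzero term with $s+t\geq3$. Each such corner is an entire component of the triple intersection of a lower strand with $A'_{\nu'}$ and $B'_{\nu'}$. The differential maps the summand of this component isomorphically onto that of the corner. Hence $E_2^{3,0}=0$, proving the claim.

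For graded modules of finite length, the Koszul complex identifies the dual of $\Ext^4(F_1,F_2)$ with the space of homomorphisms $F_2\to F_1$ of degree $-\one$. This settles the first case. For the others, we have exact sequences
\begin{gather*}
\Ext^3(\K_W,F)\to\Ext^4(\K_{\Omega_-},F)\to\Ext^4(\K_{\Omega_-\cup W},F),\\
\Ext^3(F,\K_W)\to\Ext^4(F,\K_{\Omega_+})\to\Ext^4(F,\K_{W\cup\Omega_+}).
\end{gather*}
Consider multiplication by $x_1x_2x_3x_4$. If a map $F\to\K_{\Omega_-\cup W}$ of degree $-\one$ is nonzero at $u$, then it is nonzero at $u+\one$. If a map $\K_{W\cup\Omega_+}\to F$ of degree $-\one$ is nonzero at $u$, then it is nonzero at $u-\one$. As $W$ is finite, the right-hand terms vanish, and hence so do the middle ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\SL(5,\K)$]
Embed $G$ in $\SL(5,\K)$ by adjoining the character $\det^{-1}$, and keep the same spanning tree. A representation of the new quiver is a representation $b$ of the old one, together with $M$-periodic scalars $\psi_u$ on the new edges $u\to u-\one$, such that
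\begin{equation}\label{eq:psi}
b_{u,u+e_i}\,\psi_{u+e_i}=\psi_u\,b_{u-\one,u-\one+e_i}\qquad(u\in\Z^4,\ 1\leq i\leq4).
\end{equation}
We solve these equations over $X(W)\times\A^2$. Each assertion of Lemma~\ref{lem:ext} says that a finite linear system over $X(W)$ has only the zero solution at every point. By Nakayama's lemma the same holds over any algebra over the coordinate ring of $X(W)$.

First, $\psi_u=0$ for $u\in W+\one$. No nonzero edge of $b$ enters $W$, so these scalars define a homomorphism of degree $-\one$ from the periodic module $b$ to its quotient $F$ supported on $W$. All points of $W+\one$ other than $p+\one$ lie in $W\cup\Omega_+$. The edge into $p+\one\equiv(0,\delta+\one)$ in direction $2$ equals $1$, whereas the edge into $p$ in that direction is zero. So $\psi_{p+\one}=0$. Our homomorphism therefore restricts to a map $\K_{\Omega_+}\to F$, which vanishes. It then defines a map $F\to F$, which also vanishes.

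Second, $\psi_u=0$ for $u\in W$. The edge leaving $p$ in direction $2$ is zero, whereas the edge leaving $p-\one$ in that direction lies inside $\Omega_-$. So $\psi_p=0$. The only nonzero edge leaving $W$ starts at $p$. Hence the scalars $\psi_u$ for $u\in W$ define a map $F\to\K_{\Omega_-}$ of degree $-\one$, which vanishes.

After these substitutions, no edge inside $W$ occurs in \eqref{eq:psi}. What remains is a linear system with coefficients in $\K[s_3,s_4]$. Its solutions form a trivial vector bundle over a nonempty open set $U'\subseteq\A^2$. So the new chart contains an open subscheme $X(W)\times U'\times\A^N$, and Proposition~\ref{prop:charts} applies.
\end{proof}

\section{Local equations in low dimension}\label{sec:bound}

\subsection{Counting equations on a three-torus}
Theorem~\ref{thm:bound} rests on the following variant of the classical bound on the number of edges in a graph whose vertices all have degree at least three.

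\begin{lemma}\label{lem:count}
Fix a finite cell decomposition of the three-torus by polytopes, and let $\mathcal S_0$ and $\mathcal S_1$ be disjoint sets of $2$-cells. Consider the boundaries of the cells of $\mathcal S_1$ as rational $1$-chains modulo the boundaries of the cells of $\mathcal S_0$. If any two of them are linearly independent, and they span a space of dimension $c$, then $|\mathcal S_1|\leq3c+6$.
\end{lemma}

\begin{proof}
Put $\mu=|\mathcal S_1|$; we may assume $\mu\geq2$. The linear relations among these boundaries form a subspace $N\subseteq\Q^{\mathcal S_1}$ of dimension $\mu-c$. Every nonzero vector in $N$ has at least three nonzero entries. This space is the projection to $\Q^{\mathcal S_1}$ of the space of $2$-cycles supported on $\mathcal S_0\cup\mathcal S_1$. The second Betti number of the torus is $3$, so the cycles that bound project onto a subspace $N'$ of dimension at least $\mu-c-3$. If $N'=0$ we are done.

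Group the coherently oriented $3$-cells into regions, by joining them across the $2$-cells outside $\mathcal S_0\cup\mathcal S_1$. A $3$-chain has boundary supported on $\mathcal S_0\cup\mathcal S_1$ exactly when it is constant on each region. So $N'$ is spanned by the projected boundaries of the regions, and these sum to zero. Each nonzero one involves at least three cells of $\mathcal S_1$, and each cell occurs in at most two of them. Thus $\mu-c-3\leq\dim N'\leq2\mu/3-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Proposition~\ref{prop:charts}, $Z$ is locally the product of $\Mt$ with a torus near $b$. So $\mathcal O=\mathcal O_{Z,b}$ is a domain with the same invariants $c$ and $\mu$. We first present $\mathcal O$ using the cells of a three-torus.

If $n=3$, the coordinates and equations of $Z$ are indexed by the edges and squares of $\T$.

If $G\subset\SL(4,\K)$, then $\one\in M$ and we use the three-torus $\R^4/(M+\R\one)$. It is subdivided by the simplices $u_0<\dots<u_j<u_0+\one$ with vertices in $\Z^4$, the images of the cells of the affine Coxeter complex of type $A_3$. Take as coordinates on $Z$ the products $z_{u,u'}$ for $u<u'<u+\one$, modulo $M$. The ideal of $Z$ is generated by the binomials $z_{u,u'}z_{u',u''}-z_{u,u''}$ for $u<u'<u''<u+\one$. The coordinates $z_{u,u'}$ and $z_{u',u+\one}$ correspond to the two orientations of one edge, and their product is $z_{u,u+\one}$. In $\mathcal O$ this product is independent of $u$, by commutativity and because $b$ has connected support. As $[b]\notin Y_\theta$, some edge of the McKay quiver is zero in $\mathcal O$, so the product is zero. Hence at most one orientation of each edge is nonzero in $\mathcal O$, and each triangle carries at most one equation whose variables are all nonzero.

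In either case, discard the coordinates that are zero in $\mathcal O$. As $\mathcal O$ is a domain, an equation involving one of them involves one in each of its two monomials, and becomes trivial. Therefore $\mathcal O$ is a local ring of the scheme defined by binomials $f_s$, indexed by a set $\mathcal S$ of $2$-cells, in variables indexed by edges. The difference of the two exponents of $f_s$ is the cellular boundary $\partial s$.

Choose $\mathcal S_0\subseteq\mathcal S$ whose differentials at $b$ form a basis for the span of all the $df_s$. These equations define a regular local ring $(R,\mathfrak m)$, and $\mathcal O=R/I$ for a prime $I\subseteq\mathfrak m^2$ containing no variable. Choose $\mathcal S_1\subseteq\mathcal S\setminus\mathcal S_0$ giving a minimal generating set of $I$, so that $|\mathcal S_1|=\mu$.

Where all variables are invertible, a set of the $f_s$ defines a subgroup scheme whose codimension is the rank of the corresponding $\partial s$. So for $\mathcal S'\subseteq\mathcal S_1$, the height of the ideal $(f_s:s\in\mathcal S')R_I$ is the rank of $\partial\mathcal S'$ modulo $\partial\mathcal S_0$. For $\mathcal S'=\mathcal S_1$ this rank is $c$. The ring $R$ is factorial, and a minimal generator of the prime $I$ is irreducible. Two distinct members of a minimal generating set are not associates, so they generate an ideal of height two in $R_I$. Lemma~\ref{lem:count} now applies.
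\end{proof}

\subsection{Singularities that do not occur}

\begin{example}
The surface singularity $\frac18(1,1)$ is the cone over the rational normal curve of degree $8$. It has $c=7$ and $\mu=28>27$. So its type occurs on no $\Mt$ with $G\subset\GL(3,\K)$ abelian and $\theta$ generic.
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
All types are binomial by Theorem~\ref{thm:orbits}(3). Adjoining a coordinate on which $G$ acts trivially adds a loop at each vertex of the quiver. These loops are equal on any chart, which is therefore multiplied by $\A^1$. So the set of types that occur increases with $n$. By Theorem~\ref{thm:main}, it remains to exhibit a binomial type that is missing for $\GL(3,\K)$ and for $\SL(4,\K)$.

Take the origin in the toric variety of $4\times4$ matrices of rank at most one. Its complete local ring is a domain with $c=9$ and $\mu=36$, and its singular locus has codimension $7$. These properties depend only on the singularity type. A point of $\Mt$ of this type would have as its local ring a domain of dimension at least $7$. It could not lie on the component $Y_\theta$, which has dimension at most $4$. Since $36>3\cdot9+6$, this contradicts Theorem~\ref{thm:bound}.
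\end{proof}

\begin{remark}
The parameter $\theta$ in Theorem~\ref{thm:main} is supplied by the construction. We have not determined the least dimension in which every binomial type occurs when $\theta$ is restricted to the chamber of the $G$-Hilbert scheme. Corollary~\ref{cor:threshold} shows that it is at least four, and at least five for subgroups of the special linear group.
\end{remark}

\end{document}
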